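\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\title{Uniqueness of the Dynamics\\ on Unordered Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newenvironment{again}[1]{\medskip\noindent\textbf{Proposition~\ref{#1}.}\itshape}{\par\medskip}
\newenvironment{ex}{\medskip\noindent\textit{Example. }}{\hfill$\square$\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qb}{\overline{\mathcal{Q}}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\Fo}{\mathscr{F}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Anti}{Anti}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\maketitle

\begin{abstract}
The wave function of $N$ identical particles can be treated as a cross-section of a flat Hermitian bundle over the manifold of unordered configurations. Collisions are missing from this manifold, so the bundle and the potential need not determine the dynamics. We find exactly when they do. Physical space may be any complete Riemannian manifold of dimension $d\geq2$, the bundle is arbitrary, and the pair potential may have inverse-square and Coulomb singularities of either sign. We prove that the Hamiltonian, if bounded below, is essentially self-adjoint if and only if each of $N-1$ Hardy constants, one for each cluster size, is at least~1. When the inverse-square term is repulsive or absent, this is a single explicit inequality for the exchange phases. As a consequence, the equivalence theorem of Goldstein, Taylor, Tumulka, and Zangh\`\i\ becomes a characterization. Every quantum triple that obeys the Schr\"odinger equation locally and has fermionic holonomy is equivalent to the anti-symmetric one, and for bounded potentials in $\R^2$ and $\R^3$ no other statistics determines its quantum theory.

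\medskip
\noindent Key words: fermions, anyons, Hermitian vector bundles, essential self-adjointness, Hardy inequalities.
\end{abstract}

\tableofcontents

\section{Introduction}

A configuration of $N$ identical particles in a space $M$ is a point of
\be
\Q={}^N\!M=\{S\subset M \mid \#S=N\}\,.
\ee
Following Leinaas and Myrheim \cite{LM}, one encodes the statistics of the particles in a flat Hermitian bundle $E$ over $\Q$. Fermions correspond to the line bundle $F$ whose holonomy around a loop is the sign of the permutation that the loop carries out.

Goldstein, Taylor, Tumulka, and Zangh\`\i\ \cite{GTTZ} compare this description with the usual one by means of \emph{quantum triples} $(\Hi,H,Q)$. Here $H$ is a self-adjoint operator in the Hilbert space $\Hi$, and $Q$ is a projection-valued measure on $\Q$ acting on $\Hi$. Two triples are \emph{equivalent} if one unitary intertwines both the Hamiltonians and the measures. Their main result, for $M=\R^d$, is that $-\Delta+V$ on $C_0^\infty(F)$ has \emph{some} self-adjoint extension $H_F$ with
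\be\label{GTTZ}
\bigl(L^2(F),H_F,Q_F\bigr)\sim\bigl(\Anti L^2(M^N),H_{\Anti},Q_{\Anti}\bigr)\,.
\ee
The extension is imported from the ordered configurations. They note that it is the only one for $d\geq4$ and conjecture this for $d=2,3$.

In this paper we ask, for an arbitrary flat bundle, whether the data on $\Q$ determine the quantum theory. The central result, Proposition~\ref{p:main}, is a necessary and sufficient condition. It involves numbers $\kappa_2,\ldots,\kappa_N$, where $\kappa_k$ is the best constant in a Hardy inequality for a cluster of $k$ particles, and it reads
\be\label{crit}
\kappa_k\geq1\qquad\text{for }k=2,\ldots,N\,.
\ee
If the pair potential behaves like $2g/\dist^2$ with $g\geq0$, then \eqref{crit} reduces to
\be\label{pair}
\Bigl(\ell+\frac d2-1\Bigr)^2+g\geq1\,,
\ee
where $\pi\ell\in[0,\pi]$ is the smallest modulus of an exchange phase. For $g<0$, large clusters can violate \eqref{crit} although pairs do not.

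Several special cases are known. Bourdeau and Sorkin \cite{BS} found that for two free particles in the plane the Hamiltonian is unique only for fermions; see \cite{CO} for a rigorous study of two anyons. Particular Hamiltonians for $N$ anyons are defined through quadratic forms in \cite{DFT,LS,LQ}. For spinless fermions in $\R^d$ with a bounded potential, the absence of point interactions is familiar, and the conjecture of \cite{GTTZ} follows from an $H^2$ density lemma such as that of Carleo and Rossi \cite[Lemma~3]{CR}. We do not claim that case as new. For $\ell=0$, \eqref{pair} is the classical one-body threshold of Kalf, Walter, Schmincke, and Simon; see \cite[Ch.~X]{RS}, and \cite{FMT} for isolated anisotropic singularities. Scalar $N$-body operators in Euclidean space with singular pair potentials were studied in \cite{CG,KS}, and we claim no priority for sufficient conditions in that setting. On compact stratified spaces, a spectral gap on the links gives sufficient conditions \cite{HLV}.

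What is new here, as far as we know, is a criterion that is necessary as well as sufficient and holds for all $N$, all flat bundles (non-abelian ones included), curved $M$, and both signs of $g$. It includes the borderline $\kappa_k=1$, which is where fermions in two dimensions lie. The idea of deriving self-adjointness from a Hardy inequality through an Agmon-type identity is taken from \cite{NN,CT}. We use it locally, in an induction over the types of collision.

Section~\ref{s:overview} contains the definitions and results. Section~\ref{s:cluster} develops two estimates for clusters, and Section~\ref{s:proofs} uses them to prove the criterion. Quantum triples are treated in Section~\ref{s:triples}, and we conclude in Section~\ref{s:concl}.

\section{Overview}\label{s:overview}

Throughout, $N\geq2$, and $M$ is a connected, complete Riemannian manifold without boundary, of dimension $d\geq2$. We use units in which the kinetic energy is $-\Delta$. The manifold $\Q$ is an open dense subset of $\Qb=M^N/S_N$. A function on $\Qb$ is called smooth or Lipschitz if its lift to $M^N$ is.

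\subsection{Definition of the Cluster Constants}

Let $E$ be a flat Hermitian bundle of finite rank over $\Q$. We consider potentials
\be\label{V}
V=g\sum_{i<j}\frac{2}{\dist(x_i,x_j)^2}+W\,,\qquad g\in\R\,,
\ee
where $W$ is real and measurable and, on each compact subset of $\Qb$, obeys a bound
\be\label{W}
|W|\leq C\Bigl(1+\sum_{i<j}\frac1{\dist(x_i,x_j)}\Bigr)\,.
\ee
Let $L=-\Delta+V$, with $\Delta$ the connection Laplacian of $E$. We write $\tilde H_E$ for $L$ on the domain $C_0^\infty(E)$ of smooth cross-sections with compact support in $\Q$.

\begin{defn}\label{d:bundle}
Let $2\leq k\leq N$. Choose a smooth embedding $e:\R^d\to M$ and a set $S$ of $N-k$ points outside its image. The \emph{cluster bundle} $E_k$ over ${}^k\R^d$ is the pull-back of $E$ under $X\mapsto e(X)\cup S$.
\end{defn}

Up to isomorphism and a reflection of $\R^d$, the bundle $E_k$ is independent of these choices (Appendix~\ref{a:indep}). A reflection affects none of the constants below.

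For $\{x_1,\ldots,x_k\}\in{}^k\R^d$, let $z$ be the center of mass and put
\be
y_i=x_i-z\,,\qquad r^2=\sum_i|y_i|^2\,,\qquad w=\sum_{i<j}\frac2{|y_i-y_j|^2}\,.
\ee
Note that $w\geq r^{-2}$. Let $\Sigma_k$ be the manifold of configurations with $z=0$ and $r=1$. Then ${}^k\R^d=\R^d\times(0,\infty)\times\Sigma_k$, with metric $k\,dz^2+dr^2+r^2d\omega^2$. The volume element is $r^{2\mu+1}dz\,dr\,d\omega$, where $dz$ is the Riemannian volume in the first factor and
\be
\mu=\mu_k=\tfrac12d(k-1)-1\,.
\ee

\begin{defn}
For $Y\in C_0^\infty(\Sigma_k,E_k)$ let $a_g(Y)=\int_{\Sigma_k}(|\nabla Y|^2+gw|Y|^2)$, and let $\lambda_k$ be the infimum of $a_g(Y)$ over $\|Y\|=1$. The $k$-th \emph{cluster constant} is
\be
\kappa_k=\kappa_k(g)=\mu_k^2+\lambda_k\in[-\infty,\infty)\,.
\ee
\end{defn}

We will see in \eqref{hardy} that $\kappa_k$ is the best constant in $-\Delta+gw\geq\kappa_k/r^2$.

For $k=2$, the manifold $\Sigma_2$ is the unit sphere modulo the antipodal map. Let $R$ be the holonomy of $E_2$ around a generator of its fundamental group. This is the effect of exchanging two nearby particles. Set
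\be
\ell=\min\bigl\{|\alpha| \bigm| \alpha\in\R,\ e^{i\pi\alpha}\text{ is an eigenvalue of }R\bigr\}\in[0,1]\,.
\ee
Thus $\ell=1$ if and only if $R=-1$.

\subsection{Criterion for a Unique Hamiltonian}

\begin{prop}\label{p:main}
Suppose that $\tilde H_E$ is bounded below. Then it is essentially self-adjoint if and only if $\kappa_k\geq1$ for $k=2,\ldots,N$. If $M=\R^d$ and $W$ is bounded, this equivalence holds without assuming a lower bound.
\end{prop}

In particular, neither the metric of $M$ nor the Coulomb term $W$ enters the criterion. Without inverse-square attraction it can be evaluated in closed form.

\begin{prop}\label{p:pair}
For every $g$ we have $\kappa_2=(\ell+d/2-1)^2+g$. If $g\geq0$, then $\kappa_k\geq1$ for all $k\geq3$, so that \eqref{crit} is equivalent to \eqref{pair}.
\end{prop}

For the attractive case we use a theorem of Frank, Hoffmann-Ostenhof, Laptev, and Solovej \cite[Theorem~1]{FHLS}. For $d\geq3$, let $2h_k$ be the best constant in $-\Delta\geq 2h_k\sum_{i<j}|x_i-x_j|^{-2}$ on anti-symmetric functions of $k$ points in $\R^d$. Then $h_k>0$, and $k^{1-2/d}h_k$ converges to a limit $c_d\in(0,\infty)$.

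\begin{prop}\label{p:attr}
Let $M=\R^d$ with $d\geq3$, and let $W$ be bounded. There is $g_N<0$ such that $\tilde H_F$ is essentially self-adjoint exactly for $g\geq g_N$. Moreover, $N^{1-2/d}g_N\to-c_d$ as $N\to\infty$.
\end{prop}

Since $g_2=1-d^2/4$ while $g_N\to0$, the conditions with $k\geq3$ cannot be dropped from \eqref{crit}.

\subsection{Correspondence to Quantum Triples}

We next describe the relevant triples without mentioning bundles.

\begin{defn}
Let $(\Hi,H,Q)$ be a quantum triple over $\Q$. A \emph{chart} on an open set $O\subseteq\Q$ is an isometry $J:L^2(O,\C^n)\to\Hi$, with $1\leq n<\infty$ and range $Q(O)\Hi$, such that
\begin{itemize}
\item $J1_A=Q(A)J$ for all Borel sets $A\subseteq O$;
\item for all $\phi\in C_0^\infty(O,\C^n)$, $J\phi$ lies in the domain of $H$ and $HJ\phi=J(-\Delta+V)\phi$.
\end{itemize}
The triple is \emph{locally Schr\"odinger} (with potential $V$) if open sets carrying charts cover $\Q$.
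\end{defn}

Let $Q_E(A)$ denote multiplication by $1_A$ on $L^2(E)$. The next statement is a version for triples of the well-known principle that local quantization leads to bundles (compare \cite{LM,DST}).

\begin{prop}\label{p:bundle}
Up to equivalence, the locally Schr\"odinger triples are exactly the triples $(L^2(E),H,Q_E)$ with $E$ a flat Hermitian bundle and $H$ a self-adjoint extension of $\tilde H_E$. The triple determines $E$ up to isomorphism.
\end{prop}

We can therefore speak of the bundle of such a triple. Our strengthening of \eqref{GTTZ} is the following.

\begin{prop}\label{p:rigid}
Suppose that $\tilde H_E$ is bounded below.
\begin{itemize}
\item[(a)] If \eqref{crit} holds, all locally Schr\"odinger triples with bundle $E$ are equivalent. If it fails, there is a continuum of pairwise inequivalent ones with Hamiltonians bounded below.
\item[(b)] If $E=F$ and $g\geq0$, every such triple is equivalent to the anti-symmetric triple in \eqref{GTTZ}.
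\item[(c)] If $M=\R^2$ or $\R^3$ and $g=0$, there is only one equivalence class if and only if $E\cong F\otimes\C^n$ for some $n$.
\end{itemize}
\end{prop}

In (b), $H_{\Anti}$ is the Friedrichs extension of $L$ on anti-symmetric test functions supported away from collisions. The proof shows that every other self-adjoint realization, such as the one in \cite{GTTZ}, coincides with it. The operator $Q_{\Anti}(A)$ multiplies by the indicator function of the preimage of $A$ in $M^N$.

\subsection{Examples}

In the first two examples, $g\geq0$ and $W$ is bounded below.

\begin{ex}
For anyons with exchange phase $e^{i\pi\alpha}$, $|\alpha|\leq1$, on any complete surface, the Hamiltonian is unique if and only if $\alpha^2+g\geq1$. For non-abelian anyons the same is true with $\ell$ in place of $\alpha$. The number of particles plays no role, and neither do exchanges that enclose other particles.
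\end{ex}

\begin{ex}
Fermions of spin $\frac12$ are described by $(M^N_{\neq}\times(\C^2)^{\otimes N})/S_N$. Here $M^N_{\neq}$ is the space of ordered configurations without collisions, and $S_N$ acts on the spins by signed permutations. On a singlet $R=+1$, so $\ell=0$. Uniqueness therefore holds exactly when $g\geq1$ for $d=2$, and exactly when $g\geq\frac34$ for $d=3$.
\end{ex}

\begin{ex}
Spinless fermions in the plane have $\kappa_2=1+g$. Their dynamics remains unique under a Coulomb attraction of any strength (Remark~\ref{r:bdd} in Section~\ref{s:rem}). An arbitrarily weak inverse-square attraction destroys uniqueness.
\end{ex}

\section{Properties of the Cluster Constants}\label{s:cluster}

The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Estimates}

For $\phi\in C_0^\infty({}^k\R^d,E_k)$ put $\ft_g(\phi)=\int(|\nabla\phi|^2+gw|\phi|^2)$. Substituting $\phi=r^{-\mu}\psi$ and integrating by parts in $r$ gives
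\be\label{polar}
\ft_g(\phi)=\int\Bigl(\|\partial_r\psi\|_\Sigma^2+\|\nabla_z\psi\|_\Sigma^2+\frac{\mu^2\|\psi\|_\Sigma^2+a_g(\psi)}{r^2}\Bigr)r\,dr\,dz\,,
\ee
where $\|\cdot\|_\Sigma$ is the norm of $L^2(\Sigma_k,E_k)$. Hence
\be\label{hardy}
\ft_g(\phi)\geq\kappa_k\|\phi/r\|^2\,.
\ee
The constant is optimal. To see this, take $\psi=\beta(z)f(t^{-1}\log r)Y$ with cutoff functions $\beta$ and $f$. The first two terms of \eqref{polar} become negligible relative to $\|\phi/r\|^2$ if we first take $t$ large and then dilate $\beta$.

We will often use \emph{product neighborhoods}. If a point of $\Qb$ has $k_a$ particles at each of the distinct places $p_a$, choose small coordinate balls $B_a\ni p_a$ with disjoint closures, and consider the configurations with $k_a$ particles in $B_a$. Away from collisions this set is the Riemannian product of the ${}^{k_a}B_a$. Freezing the particles outside $B_a$ turns $E$ into $E_{k_a}$, and the same holds with a cluster bundle in place of $E$. By Fubini's theorem, an inequality for one cluster can thus be used in the product.

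We also use the IMS formula. For a Schr\"odinger form $\q$ and real smooth functions with $\sum\chi_\alpha^2=1$ on $\supp\phi$,
\be\label{IMS}
\sum_\alpha\q(\chi_\alpha\phi)=\q(\phi)+\int\sum_\alpha|\nabla\chi_\alpha|^2|\phi|^2\,.
\ee

\begin{prop}\label{p:ang}
Suppose that $\kappa_j>0$ for all $2\leq j<k$. Then
\be\label{coerc}
a_1(Y)\leq Ca_g(Y)+C'\|Y\|^2\qquad\text{for all }Y\in C_0^\infty(\Sigma_k,E_k)\,.
\ee
The number $\lambda_k$ is finite, and there is a smooth $Y$ with $\|Y\|=1$, $a_1(Y)<\infty$, and $(-\Delta+gw)Y=\lambda_kY$ on $\Sigma_k$. If also $\kappa_k>0$, then $\ft_1\leq C\ft_g$ on ${}^k\R^d$.
\end{prop}

\begin{proof}
The last claim follows from \eqref{coerc}. Indeed, we may take $C\geq1$, and integration over $z$ and $r$ gives $\ft_1(\phi)\leq C\ft_g(\phi)+C'\|\phi/r\|^2$. Now apply \eqref{hardy}.

We prove \eqref{coerc} by induction on $k$. It is clear for $k=2$, since $w=1$ on $\Sigma_2$. Let $k\geq3$, so that $\ft_1\leq C\ft_g$ is known for all smaller clusters. The set $\{|z|\leq1,\ 1\leq r\leq2\}$ is compact in $(\R^d)^k/S_k$, and at none of its points do all $k$ particles coincide. Cover it by finitely many product neighborhoods with clusters of size less than $k$. In each of them, the terms of $w$ joining different clusters are bounded. So $\ft_1(\phi)\leq C\ft_g(\phi)+C'\|\phi\|^2$ for $\phi$ supported in one neighborhood, and by \eqref{IMS} for all $\phi$ supported in the compact set. Take $\phi=f(z,r)Y$ with a fixed cutoff $f\neq0$. Then $\ft_g(\phi)=Aa_g(Y)+A'\|Y\|^2$ with $A>0$ and $A'$ independent of $g$ and $Y$, and \eqref{coerc} follows.

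By \eqref{coerc}, $a_g$ is bounded below, and $a_g$ plus a large multiple of $\|\cdot\|^2$ is equivalent to $a_1$. The sets $\{w\leq t\}$ are compact in $\Sigma_k$. By Rellich's theorem, the completion of $C_0^\infty$ in the norm $a_1^{1/2}$ therefore embeds compactly in $L^2$. So the infimum $\lambda_k$ is attained in this completion. A minimizer solves the eigenvalue equation and is smooth by elliptic regularity.
\end{proof}

We now transfer this to curved space. Consider a point of $\Qb$ at which $k$ particles coincide while the others, if any, are at further distinct places. In local coordinates on $M$ near the collision, with metric matrix $G$, parametrize the $k$ particles by
\be
x_i=z_0+G(z_0)^{-1/2}y_i\,,\qquad\sum_iy_i=0\,.
\ee
Let $z$ consist of $z_0$ and the coordinates of the other particles, and define $r$ and $w$ from the $y_i$ as before. Fix a small ball $Z$ of values of $z$. For small $\rho$ we call $\Omega_\rho=\{z\in Z,\ r<\rho\}$ a \emph{cluster neighborhood}. Its collision-free part is $Z\times(0,\rho)\times\Sigma_k$, and on it $E$ is the pull-back of $E_k|_{\Sigma_k}$, since $Z\times(0,\rho)$ is contractible.

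We have $G(x_i)=G(z_0)+O(r)$ and $dx_i=dz_0+G(z_0)^{-1/2}dy_i+O(r)dz_0$. Because $\sum dy_i=0$, the metric $\gamma$ of $\Q$ satisfies
\be\label{metric}
\gamma=(1+O(r))\gamma_0\,,\qquad\gamma_0=\gamma_Z+dr^2+r^2d\omega^2\,,
\ee
in the sense of quadratic forms. Here $\gamma_Z$ is $kG(z_0)$ plus the metric of the other particles. Similarly, $\dist(x_i,x_j)=(1+O(r))|y_i-y_j|$ within the cluster. For $r\leq1$, both $1$ and $|y_i-y_j|^{-1}$ are at most $rw$. Hence
\be\label{pot}
V=gw+O(rw)\,.
\ee
The constants in \eqref{metric} and \eqref{pot} do not change when $\rho$ is decreased.

Let $\q$ be the quadratic form of $L$. Let $\q_0$ be that of $L_0=-\Delta_0+gw$, where the index $0$ refers to $\gamma_0$. Put
\be
I_s(\phi)=\int r^s\bigl(|\nabla\phi|_0^2+w|\phi|^2\bigr)dq_0\,.
\ee
By \eqref{metric}, \eqref{pot}, and the Cauchy--Schwarz inequality,
\be\label{compare}
|\q(\phi,\phi')-\q_0(\phi,\phi')|\leq C\,I_{2-2s}(\phi)^{1/2}I_{2s}(\phi')^{1/2}
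\ee
for any real $s$. If $\lambda_k$ is finite, the computation \eqref{polar} gives $\q_0(\phi)=b(\phi)+\kappa_k\|\phi/r\|_0^2$, where, with $\phi=r^{-\mu}\psi$,
\be\label{b}
b(\phi)=\int\Bigl(\|\partial_r\psi\|_\Sigma^2+\|\nabla_z\psi\|_\Sigma^2+\frac{a_g(\psi)-\lambda_k\|\psi\|_\Sigma^2}{r^2}\Bigr)r\,dr\,dz\,.
\ee
All three terms are non-negative.

\begin{prop}\label{p:local}
Suppose that $\kappa_j>0$ for all $2\leq j<k$, and let $K\geq0$. If $\rho$ is small enough, every $\phi\in C_0^\infty(\Omega_\rho\cap\Q,E)$ satisfies
\begin{gather}
I_s(\phi)\leq C_s\rho^sb(\phi)\quad(s>0)\,,\qquad I_0(\phi)\leq Cb(\phi)+C\|\phi/r\|^2\,,\label{Is}\\
\q(\phi)\geq\tfrac12b(\phi)+\int\Bigl(\frac{\kappa_k}{r^2}+\frac Kr\Bigr)|\phi|^2dq\,.\label{lower}
\end{gather}
The constants $C$ and $C_s$ are independent of $\rho$. Of the potential, only \eqref{pot} is used.
\end{prop}

\begin{proof}
By \eqref{coerc}, $a_1(\psi)\leq C(a_g(\psi)-\lambda_k\|\psi\|_\Sigma^2)+C\|\psi\|_\Sigma^2$. Since $r^\mu\partial_r\phi=\partial_r\psi-\mu\psi/r$, we obtain for $s\geq0$
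\[
I_s(\phi)\leq C\rho^sb(\phi)+C\int r^{s-1}\|\psi\|_\Sigma^2\,dr\,dz\,.
\]
For $s=0$ this is the second bound in \eqref{Is}. For $s>0$ the first bound follows from the one-dimensional Hardy inequality
\[
\int_0^\rho r^{s-1}\|\psi\|_\Sigma^2\,dr\leq\frac4{s^2}\int_0^\rho r^{s+1}\|\partial_r\psi\|_\Sigma^2\,dr\leq\frac{4\rho^s}{s^2}\int_0^\rho\|\partial_r\psi\|_\Sigma^2\,r\,dr\,.
\]
Finally, use \eqref{compare} with $s=\frac12$, together with $dq=(1+O(r))dq_0$ and $r^{-1}\leq rw$. This gives
\[
\q(\phi)-\int\Bigl(\frac{\kappa_k}{r^2}+\frac Kr\Bigr)|\phi|^2dq\geq b(\phi)-C(1+K)I_1(\phi)\,.
\]
By \eqref{Is}, the last term is at most $\frac12b(\phi)$ for small $\rho$.
\end{proof}

\subsection{Remarks}\label{s:rem}

\begin{enumerate}
\item\label{r:bdd} Lower bounds. Clearly $\tilde H_E$ is bounded below if $V$ is. For $M=\R^d$, with \eqref{W} valid globally, \eqref{crit} itself implies a lower bound. In that case $E_N=E$, Proposition~\ref{p:ang} gives $\ft_g(\phi)\geq c\int w|\phi|^2$, and $|W|\leq cw+C$.

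\item The borderline. In \eqref{lower}, curvature and Coulomb terms cost nothing in the coefficient of $r^{-2}$, and an arbitrary multiple of $r^{-1}$ is even gained. This is what allows equality in \eqref{crit}.
\end{enumerate}

\section{Proofs of Propositions \ref{p:main}--\ref{p:attr}}\label{s:proofs}

\begin{again}{p:main}
If $\tilde H_E$ is bounded below, or if $M=\R^d$ and $W$ is bounded, then $\tilde H_E$ is essentially self-adjoint if and only if \eqref{crit} holds.
\end{again}

Until Section~\ref{s:flat}, assume that $\tilde H_E$ is bounded below, and fix $\tau\geq0$ with $\tilde H_E+\tau\geq1$. By \cite[Theorem~X.26]{RS}, essential self-adjointness then means that the distributional equation
\be\label{ueq}
(L+\tau)u=0\quad\text{on }\Q
\ee
has no solution $u\neq0$ in $L^2(E)$.

\subsection{Sufficiency}

Assume \eqref{crit}, and let $u\in L^2(E)$ solve \eqref{ueq}. As $V$ is locally bounded on $\Q$, we have $u\in H^2_{\rm loc}$. Put $\delta=\min_{i<j}\dist(x_i,x_j)$, and call a point of $\Qb$ \emph{tame} if $u/\delta$ is square-integrable near it. We write $\theta(t)=\min\{1,\max\{t-1,0\}\}$.

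\medskip\noindent\textit{Step 1: a weighted estimate.} Let $\Omega\subseteq\Qb$ be open, and let $P\geq0$ be continuous on $\Omega\cap\Q$. Suppose that $\q(\phi)+\tau\|\phi\|^2\geq\int P|\phi|^2$ for all $\phi\in C_0^\infty(\Omega\cap\Q,E)$. We claim that
\be\label{agmon}
\int Pf^2|u|^2\leq\int|\nabla f|^2|u|^2
\ee
for every real Lipschitz function $f$ whose support is a compact set of tame points of $\Omega$.

If $\supp f\subset\Q$, testing \eqref{ueq} with $f^2u$ gives $\q(fu)+\tau\|fu\|^2=\int|\nabla f|^2|u|^2$. Then \eqref{agmon} follows by approximating $fu$ in $H^1$ by test sections. In general, apply this to $f\theta(\delta/t)$. The additional gradient term obeys
\[
\|uf\nabla\theta(\delta/t)\|\leq C\|u/\delta\|_{L^2(\supp f\cap\{\delta\leq2t\})}\,,
\]
which tends to $0$ with $t$, by tameness and compactness. Monotone convergence on the left proves the claim.

\medskip\noindent\textit{Step 2: two inequalities near a collision.} Let $p\in\Qb\setminus\Q$. In a product neighborhood of $p$, introduce the coordinates of Section~\ref{s:cluster} for each cluster $a$ with $k_a\geq2$. Let $z$ collect all cluster centers and single particles, and put $r^2=\sum_ar_a^2$. Let $\Omega=\{z\in Z,\ r<\rho\}$, where $Z$ is a small ball around the value of $z$ at $p$. By \eqref{metric}, for some $K$ independent of $\rho$ and every smooth function $\beta(z)$ with bounded gradient,
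\be\label{grad}
|\nabla r|^2\leq1+Kr\,,\qquad|\nabla r\cdot\nabla\beta|\leq C_\beta r\,.
\ee
Moreover, $V\geq\sum_a(gw_a-Cr_aw_a)$ on $\Omega$. Apply Proposition~\ref{p:local} to each cluster separately, with this $K$ and the potential $gw_a-Cr_aw_a$, and add the results. Since $\kappa_{k_a}\geq1$ and $r_a\leq r$, we find for small $\rho$ that $\q(\phi)\geq\int P|\phi|^2$ on $C_0^\infty(\Omega\cap\Q,E)$ for both
\be\label{P}
P=\frac1{r^2}+\frac Kr\qquad\text{and}\qquad P=\frac c{\delta^2}\,.
\ee
For the second choice we used the bound on $I_0$ in \eqref{Is} and $\delta^{-2}\leq C\sum_aw_a$.

\medskip\noindent\textit{Step 3: every point is tame.} We use downward induction on the number of distinct places that are occupied. If this number is $N$, the point lies in $\Q$ and is tame. Otherwise, let $p$ and $\Omega$ be as in Step~2. Points of $\Omega$ with $r>0$ have more occupied places than $p$, so they are tame by the induction hypothesis.

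Let $\chi=\beta(z)\eta(r)$ be a smooth cutoff with compact support in $\Omega$, such that $\beta=1$ near $p$ and $\eta=1$ on $[0,\rho/2]$. For $0<\varepsilon<\rho/2$ put
\[
f=\chi\min\{r/\varepsilon,1\}\,.
\]
Step~1 applies to $f\theta(r/t)$, and
\[
\|uf\nabla\theta(r/t)\|\leq C\varepsilon^{-1}\|u\|_{L^2(\Omega\cap\{r\leq2t\})}\longrightarrow0\qquad(t\to0)\,.
\]
So \eqref{agmon} holds for $f$ itself, with the first $P$ in \eqref{P}. On $\{r<\varepsilon\}$ we have $f=\beta r/\varepsilon$, and \eqref{grad} gives
\[
|\nabla f|^2\leq\frac{\beta^2(1+Kr)}{\varepsilon^2}+C=Pf^2+C\,,
\]
with $C$ independent of $\varepsilon$. On $\{r>\varepsilon\}$ we have $|\nabla f|=|\nabla\chi|\leq C$. The integral of $Pf^2|u|^2$ over $\{r<\varepsilon\}$ is finite, so we may cancel it from both sides of \eqref{agmon}. What remains is
\[
\int_{r>\varepsilon}\frac{\chi^2|u|^2}{r^2}\leq C\|u\|^2\,.
\]
Letting $\varepsilon\to0$ shows that $\chi u/r\in L^2$.

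Now apply \eqref{agmon} to $\chi\theta(r/t)$ with the second $P$ in \eqref{P}. The right side is at most $C\|u\|^2+C\|\chi u/r\|^2$, uniformly in $t$. Hence $\chi u/\delta\in L^2$, and $p$ is tame.

\medskip\noindent\textit{Step 4: conclusion.} Since $M$ is complete, there are compactly supported Lipschitz functions $f_n$ on $\Qb$ with $0\leq f_n\nearrow1$ and $|\nabla f_n|\leq1/n$. By Step~3 we may use \eqref{agmon} with $\Omega=\Qb$ and $P=1$. This gives $\|f_nu\|\leq\|u\|/n$, so $u=0$.

\subsection{Necessity}\label{s:nec}

Let $k$ be the smallest index with $\kappa_k<1$. Then Propositions~\ref{p:ang} and~\ref{p:local} apply to $k$. Fix a cluster neighborhood $\Omega_\rho$ for $k$ particles in which \eqref{lower} holds with $K=0$. Fix real smooth cutoffs $\beta(z)\neq0$ and $\eta(r)$, with $\eta=1$ near $0$, whose product has compact support in $\Omega_\rho$.

First, $\kappa_k\geq0$. Otherwise, the trial functions described after \eqref{hardy} provide a test section $\phi_1(y)$ of negative energy in the variables $y$ alone. For $\phi_t=\beta(z)\phi_1(y/t)$ and $t\to0$, \eqref{compare} then gives $\q(\phi_t)/\|\phi_t\|^2\leq-ct^{-2}+Ct^{-1}$. This contradicts the lower bound.

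So $\kappa_k=\nu^2$ with $0\leq\nu<1$. Let $Y$ be the eigensection from Proposition~\ref{p:ang}. For any smooth function $\psi(r)$,
\be\label{sep}
L_0(r^{-\mu}\psi Y)=r^{-\mu}\Bigl(-\psi''-\frac{\psi'}r+\frac{\kappa_k}{r^2}\psi\Bigr)Y\,.
\ee
The right side vanishes for $\psi_0=r^{-\nu}$ if $\nu>0$, and for $\psi_0=\log r$ if $\nu=0$. Put
\[
v=\beta(z)\eta(r)\,r^{-\mu}\psi_0(r)\,Y\,.
\]
Since $\nu<1$, both $v$ and $L_0v$ are square-integrable. For a fixed $s\in(0,1-\nu)$ we also have
\[
I_{2-2s}(v)\leq Ca_1(Y)\int_0^\rho r^{1-2s}(1+\psi_0^2)\,dr<\infty\,.
\]

Let $\Fo\subset L^2(E)$ be the Friedrichs form domain, that is, the completion of $C_0^\infty(E)$ in the norm $\|\phi\|_\Fo^2=\q(\phi)+\tau\|\phi\|^2$. Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1$ has compact support in $\Omega_\rho$ and equals 1 near $\supp v$. By \eqref{lower} and \eqref{IMS},
\be\label{bF}
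b(\chi_1\phi)\leq2\q(\chi_1\phi)\leq C\|\phi\|_\Fo^2\qquad\text{for all }\phi\in C_0^\infty(E)\,.
\ee
Combining this with \eqref{compare} and \eqref{Is}, we obtain
\[
|\langle v,L\phi\rangle|=|\q(v,\chi_1\phi)|\leq C\|L_0v\|\,\|\phi\|+C\,I_{2-2s}(v)^{1/2}I_{2s}(\chi_1\phi)^{1/2}\leq C\|\phi\|_\Fo\,.
\]
By the Riesz representation theorem there is $v'\in\Fo$ with $\langle v',(L+\tau)\phi\rangle=\langle v,(L+\tau)\phi\rangle$ for all test sections $\phi$. Thus $u=v-v'$ is a square-integrable solution of \eqref{ueq}.

It remains to show that $u\neq0$, which follows if $v\notin\Fo$. Suppose that test sections $\phi_n$ converged to $v$ in $\Fo$. Then $\chi_1\phi_n\to v$ in $L^2$, and $b(\chi_1\phi_n)$ would be bounded by \eqref{bF}. By weak compactness, the first term of \eqref{b} would be finite for $v$. But $\int_0^\varepsilon\psi_0'(r)^2\,r\,dr=\infty$ for every $\varepsilon>0$, both for $\nu>0$ and for $\nu=0$. So $\tilde H_E$ is not essentially self-adjoint.

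\subsection{Euclidean Space}\label{s:flat}

Let $M=\R^d$, let $W$ be bounded, and assume no lower bound. If \eqref{crit} holds, then \eqref{hardy} for $k=N$ supplies one, and the sufficiency proof applies.

If \eqref{crit} fails, take $k$, $Y$, $\beta$, and $\eta$ as in Section~\ref{s:nec}; their choice did not use the lower bound. Now $\gamma=\gamma_0$, and $V-gw$ is bounded on $\Omega_\rho$. Let $\psi_1,\psi_2$ be real functions annihilated by the radial operator in \eqref{sep}, with $r(\psi_1\psi_2'-\psi_1'\psi_2)=1$. They are linear combinations of $r^{\pm\sqrt{\kappa_k}}$, or of $1$ and $\log r$. As $\kappa_k<1$, both lie in $L^2((0,\rho),r\,dr)$. So $v_j=\beta\eta r^{-\mu}\psi_jY$ and $Lv_j$ are square-integrable, which means that $v_j$ lies in the domain of $\tilde H_E^*$. By \eqref{sep},
\[
\langle Lv_1,v_2\rangle-\langle v_1,Lv_2\rangle
=\|\beta\|^2\Bigl[r\eta^2(\psi_1\psi_2'-\psi_1'\psi_2)\Bigr]_{0}^{\rho}=-\|\beta\|^2\neq0\,.
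\]
Hence $\tilde H_E^*$ is not symmetric, and $\tilde H_E$ is not essentially self-adjoint. This completes the proof of Proposition~\ref{p:main}.\hfill$\square$

\subsection{Evaluation of the Criterion}

\begin{again}{p:pair}
We have $\kappa_2=(\ell+d/2-1)^2+g$, and $\kappa_k\geq1$ for $k\geq3$ if $g\geq0$.
\end{again}

\begin{proof}
On $\Sigma_2$ we have $w=1$, and $E_2$ splits into flat line bundles according to the eigenvalues $e^{i\pi\alpha}$ of $R$. For $d=2$, $\Sigma_2$ is a circle of length $\pi$, and the eigenvalues of $-\Delta$ on such a line bundle are $(\alpha+2n)^2$, $n\in\mathbb Z$. For $d\geq3$ we have $R^2=1$. The cross-sections are then even or odd functions on the unit sphere, with lowest eigenvalue $0$ or $d-1$. In all cases $\lambda_2=\ell(\ell+d-2)+g$, and adding $(d/2-1)^2$ gives the formula. If $g\geq0$ and $k\geq3$, then $\lambda_k\geq0$ and $\mu_k\geq d-1\geq1$.
\end{proof}

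\begin{again}{p:attr}
For $M=\R^d$, $d\geq3$, and bounded $W$, the operator $\tilde H_F$ is essentially self-adjoint exactly for $g\geq g_N$, where $g_N<0$ and $N^{1-2/d}g_N\to-c_d$.
\end{again}

\begin{proof}
The cluster bundles of $F$ are the fermionic line bundles for $k$ particles. Each $\kappa_k(g)$ is an infimum of increasing affine functions of $g$. So it is concave, and \eqref{crit} defines a closed half-line $[g_N,\infty)$.

The collision set has codimension at least 3, so anti-symmetric test functions supported away from it are dense among anti-symmetric $H^1$ functions. Hence $\ft_g\geq0$ if and only if $g\geq-h_k$. By the optimality of \eqref{hardy}, $\kappa_k(g)\geq0$ holds for exactly the same $g$. Concavity gives $\kappa_k(-th_k)\geq(1-t)\kappa_k(0)$ for $0\leq t\leq1$. Therefore
\be
\min_{2\leq k\leq N}h_k\Bigl(1-\frac1{\kappa_k(0)}\Bigr)\leq-g_N\leq h_N\,.
\ee
Here $\kappa_2(0)=d^2/4>1$, and $\kappa_k(0)\geq\mu_k^2\geq4$ for $k\geq3$. So every term in the minimum is positive, and $g_N<0$.

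Since $\mu_k\to\infty$, for each $\varepsilon>0$ all terms with $k$ beyond some $k_0$ are at least $(1-\varepsilon)c_dk^{2/d-1}\geq(1-\varepsilon)c_dN^{2/d-1}$. The finitely many other terms also exceed this bound once $N$ is large. Together with $N^{1-2/d}h_N\to c_d$, this proves the claim.
\end{proof}

\section{Quantum Triples}\label{s:triples}

\begin{again}{p:bundle}
Up to equivalence, the locally Schr\"odinger triples are the $(L^2(E),H,Q_E)$ with $E$ flat and $H$ a self-adjoint extension of $\tilde H_E$. The triple determines $E$ up to isomorphism.
\end{again}

\begin{proof}
A chart restricts to a chart on any smaller open set. If $J$ and $J'$ are charts on $O$, then $T=J'^*J$ is a unitary that intertwines the multiplications by indicator functions. So it acts by a measurable field of unitary matrices, and the two ranks agree. For test functions $\phi,\phi'$ on $O$, the symmetry of $H$ gives
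\[
\langle TL\phi,\phi'\rangle=\langle HJ\phi,J'\phi'\rangle=\langle J\phi,HJ'\phi'\rangle=\langle T\phi,L\phi'\rangle\,.
\]
The potential cancels, so $\Delta(T\phi)=T\Delta\phi$ as distributions. Taking $\phi$ constant on a ball shows that $T$ is harmonic, hence smooth. The equation then reduces to $\nabla T\cdot\nabla\phi=0$ for all $\phi$. Thus $T$ is locally constant.

Now take a countable cover of $\Q$ by charts $(O_\alpha,J_\alpha)$. The transitions $J_\beta^*J_\alpha$ form a locally constant unitary cocycle, which defines a flat Hermitian bundle $E$. Let $\phi_\alpha$ be the local representatives of $\phi\in L^2(E)$, and choose a Borel partition of $\Q$ into sets $A_\alpha\subseteq O_\alpha$. Then
\[
U\phi=\sum_\alpha J_\alpha(1_{A_\alpha}\phi_\alpha)
\]
defines a unitary $L^2(E)\to\Hi$ that intertwines $Q_E$ and $Q$. It equals $J_\beta\phi_\beta$ if $\phi$ is supported in $O_\beta$. A partition of unity therefore shows that $U^{-1}HU$ extends $\tilde H_E$.

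Conversely, local parallel orthonormal frames are charts for $(L^2(E),H,Q_E)$, and an equivalence carries charts to charts. By the first paragraph, an equivalence between two such triples is given in parallel frames by locally constant unitary matrices. It is thus an isomorphism of the bundles.
\end{proof}

\begin{again}{p:rigid}
Let $\tilde H_E$ be bounded below. (a) The locally Schr\"odinger triples with bundle $E$ form one class if \eqref{crit} holds, and otherwise include a continuum of classes with Hamiltonians bounded below. (b) For $E=F$ and $g\geq0$, the one class is the anti-symmetric one. (c) For $M=\R^2,\R^3$ and $g=0$, there is one class if and only if $E\cong F\otimes\C^n$.
\end{again}

\begin{proof}
(a) If \eqref{crit} holds, the claim follows from Propositions~\ref{p:main} and~\ref{p:bundle}. If it fails, then $\ker(\tilde H_E^*+\tau)\neq0$ for every $\tau$ with $\tilde H_E+\tau\geq1$. A strictly positive symmetric operator $S$ has a non-negative self-adjoint extension whose kernel is $\ker S^*$, its Krein--von Neumann extension \cite{AS}. So for each such $\tau$, $\tilde H_E$ has a self-adjoint extension whose spectrum has minimum $-\tau$. Different $\tau$ give Hamiltonians that are not unitarily equivalent.

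(b) For $F$ we have $\ell=1$, so \eqref{pair} holds. We may realize $F$ as $(M^N_{\neq}\times\C)/S_N$, with $S_N$ acting on $\C$ by the sign. Its cross-sections are then the anti-symmetric functions on $M^N_{\neq}$. As in \cite{GTTZ}, this identification times $N!^{-1/2}$ is a unitary $L^2(F)\to\Anti L^2(M^N)$ that maps $Q_F$ to $Q_{\Anti}$. It maps $\tilde H_F$ to $L$ on anti-symmetric test functions supported away from collisions. By Proposition~\ref{p:main}, $H_{\Anti}$ is the only self-adjoint extension of that operator. Now apply (a).

(c) For $g=0$ and $d=2,3$, \eqref{pair} holds if and only if $\ell=1$, that is, $R=-1$. (For $d=3$, recall that $\ell\in\{0,1\}$.) The fundamental group of ${}^N\R^d$ is the braid group or the permutation group, and is generated by conjugates of the elementary exchange. So $R=-1$ if and only if the holonomy representation is a multiple of the alternating character. By \cite[Proposition~1]{GTTZ}, flat Hermitian bundles are determined up to isomorphism by their holonomy, and the claim follows.
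\end{proof}

\section{Conclusions}\label{s:concl}

We have determined when a flat bundle over the unordered configurations, together with a potential of the form \eqref{V}, defines a single quantum theory. For fermions without inverse-square attraction it always does, on any complete manifold, so no information has to be borrowed from the ordered configurations. In $\R^2$ and $\R^3$ with a bounded potential, this property characterizes fermions. There, anti-symmetry follows from two requirements that mention no permutations: the Schr\"odinger equation holds locally, and it determines the Hamiltonian.

Two questions are not answered here. When \eqref{crit} fails, we have not described which of the many Hamiltonians correspond to contact interactions that are local along the collision set. And for $g<0$ and $k\geq3$, the constants $\kappa_k$ are given by a variational problem that we have not solved in closed form.

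\appendix

\section{Independence of the Cluster Bundle}\label{a:indep}

Let $(e,S)$ be as in Definition~\ref{d:bundle}, and put $x=e(0)$. We deform $e$ through embeddings that avoid $S$. First shrink its image to a small neighborhood of $x$. Then pass to its linearization in normal coordinates at $x$, and deform the linear part to a multiple of an isometry by polar decomposition. The result is
\[
y\mapsto\exp_x\bigl(\varepsilon Ay/\sqrt{1+|y|^2}\bigr)\,,
\]
with $A$ an orthonormal frame at $x$ and $\varepsilon$ small.

Since $M$ is connected and $d\geq2$, the space $M_{\neq}^{N-k+1}$ is connected. So $(x,S)$ can be moved to any other such pair, carrying $A$ along and keeping $\varepsilon$ small enough along the path. As $O(d)$ has two components, any two choices of $(e,S)$ give homotopic maps ${}^k\R^d\to\Q$, after composing one of them with a reflection if necessary. The pull-backs of $E$ then have equivalent holonomy representations, and are isomorphic by \cite[Proposition~1]{GTTZ}.

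\end{document}
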